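\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\ph}{\varphi}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{\bf\Large Construction of the Ricci flow from couplings of Brownian motions via discrete approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
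Given a closed Riemannian manifold and $\tau>0$, consider the smallest metric which dominates the mean square distance of two optimally coupled Brownian particles after time $\tau$. Gigli and Mantegazza showed that this operation is tangent to the Ricci flow at $\tau=0$. We prove that its iterates converge to the Ricci flow. The convergence is smooth, needs no reparametrization, holds up to the first singular time and has a complete asymptotic expansion. The same is true for the iterated Fisher information metric of the heat kernel. The key fact is that, modulo diffeomorphisms, the linearization of one step is an averaging operator up to an error of order $\tau$.
\end{abstract}

\section{Introduction}

Couplings of Brownian motions translate curvature bounds into statements about distances, which remain meaningful where curvature cannot be computed. For evolving metrics the basic result is due to McCann and Topping \cite{MT}. A family $g(t)$ on a closed manifold is a super Ricci flow, $\partial_tg\ge-2\Ric$, if and only if the diffusions generated by $\Delta_{g(t)}$, run backward in $t$, never increase their $L^2$-Wasserstein distance. Under this inequality Kuwada \cite{Ku} obtained couplings by parallel transport and by reflection as limits of coupled random walks (see also \cite{ACT}). Estimates of these two kinds now serve as definitions of super Ricci flows of singular spaces \cite{Bam,Stu}. In these works the metrics are given in advance, and what the coupling detects is an inequality. The Ricci flow is singled out only as the solution which is minimal to first order at each time.

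Here we go in the opposite direction and construct the Ricci flow from couplings. Let $(M,g)$ be a closed Riemannian manifold and $\tau>0$. Let $\cW_\tau(g)$ be the smallest Riemannian metric $g'$ with the following property: for all $x_1,x_2\in M$ there is a coupling $(X_1,X_2)$ of two $\Delta_g$-diffusions starting at $(x_1,x_2)$ such that
\begin{equation}\label{eq:coupling}
\mathbb{E}\big[d_g(X_1(\tau),X_2(\tau))^2\big]\le d_{g'}(x_1,x_2)^2 .
\end{equation}
This metric was introduced by Gigli and Mantegazza \cite{GM}. It is smooth for every $\tau$, so the operation can be repeated indefinitely. Its iterates form a super Ricci flow in discrete time which is minimal at every step. In its simplest form, our main result is the following.

\begin{thm}\label{th:simple}
Let $g(t)$, $t\in[0,T]$, solve $\partial_tg=-2\Ric_{g(t)}$ on a closed manifold. Put $g_0=g(0)$ and $g_{k+1}=\cW_\tau(g_k)$. Then for every $a\ge0$ there is $C$ such that, for all small $\tau$,
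\[
\max_{k\tau\le T}\|g_k-g(k\tau)\|_{C^a}\le C\tau .
\]
\end{thm}

The full statement is Theorem \ref{th:main}. It gives an expansion to all orders in $\tau$. It also covers the operation
\begin{equation}\label{eq:Fisher}
\cF_\tau(g)_x=2\tau\int_M\frac{d_xp_\tau(x,y)\otimes d_xp_\tau(x,y)}{p_\tau(x,y)}\,d\vol_g(y),
\end{equation}
where $p$ is the heat kernel of $g$. The two operations match the two couplings of \cite{Ku}. The first saturates the gradient estimate which comes from parallel transport. The second saturates an $L^2$ form of the strong Feller estimate which comes from reflection (Lemma \ref{lem:basic}).

Let us describe the idea. One step agrees with the Ricci flow up to $O(\tau^2)$, but $T/\tau$ steps are needed, so the issue is stability. There is no comparison principle for metrics, and perturbations which oscillate on the scale $\sqrt\tau$ are not governed by the short time expansion. Moreover $\cW_\tau$ commutes with diffeomorphisms, so it has undamped modes at every frequency. Our starting point is the variational formula
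\[
\cW_\tau(g)(v,v)=\sup_\psi\big\{2\,v(P_\tau\psi)-P_\tau|d\psi|^2(x)\big\},\qquad v\in T_xM .
\]
On Euclidean space the maximizer is $\psi=\ip{v,\cdot}$. If the metric is perturbed by $h$, the maximizer may be kept fixed to first order. The second term then changes by the heat average of $h$. The first changes only because the mean position of the particle is displaced by a vector field $W$. Thus the linearization is exactly $P_\tau h+\sL_Wg$, where $\sL$ denotes the Lie derivative. This is a contraction of the uniform norm, plus an infinitesimal diffeomorphism. On a manifold this structure survives up to a smoothing error of size $\tau$, and we obtain a polynomial bound in $1/\tau$ for the linearized iteration. The nonlinear terms are controlled by letting the metric take complex values. All polynomial losses are then absorbed by a sufficiently accurate approximate solution. This last device is due to Strang \cite{Str}, and the separation of the Lie derivative is a discrete version of DeTurck's argument \cite{DeT}.

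The closest earlier work is \cite{GM}, where the derivative of $\cW_\tau(g)$ at $\tau=0$ is identified with $-2\Ric$ and the operation is extended to metric measure spaces. A single step on singular spaces is studied in \cite{BLM,EJ}; Erbar and Juillet showed that it need not remove a conical singularity. Evolving a distance by the transportation distance of Markov kernels was proposed by Ollivier \cite{Oll}. Pull-back metrics under heat kernel embeddings go back to \cite{BBG}, and \eqref{eq:Fisher} has recently been used to estimate volume growth \cite{Ge,Koi}. To our knowledge, convergence of the iterates was not known for either operation.

There are two convergence theorems of a similar nature. The thresholding scheme for the heat equation converges to the mean curvature flow \cite{BG,Ev}, and the Bergman iteration converges to the K\"ahler--Ricci flow \cite{Ber}. In both cases the problem is scalar and the scheme preserves order. Proposition \ref{prop:linear} takes the place of this monotonicity.

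Section 2 collects properties of the two operations, in particular their holomorphic dependence on the metric. Section 3 analyzes one step. Its first part gives the expansion in $\tau$ and its second part gives the structure of the linearization. Section 4 contains the convergence theorem, of which Theorem \ref{th:simple} is a special case.

\section{Properties of the heat kernel metrics}

Let $M$ be a closed connected manifold of dimension $m$. For a metric $g$ let $P_t=e^{t\Delta_g}$, with kernel $p_t(x,y)$ relative to $\vol_g$. We write $\partial_vp$ for the derivative in the first variable. For $x\in M$ and $v\in T_xM$ put $\ell_x(v;\psi)=v(P_\tau\psi)$. We treat two cases together:
\begin{align*}
&(\cW)& Q_x(\psi,\psi')&=P_\tau\ip{d\psi,d\psi'}(x),& H&=W^{1,2}(M)/\R,& c&=2,\\
&(\cF)& Q_x(\psi,\psi')&=\tfrac1{2\tau}\{P_\tau(\psi\psi')-P_\tau\psi\,P_\tau\psi'\}(x),& H&=L^2(M)/\R,& c&=1.
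\end{align*}
Let $\lambda$ be the Dirac mass at $0$ in case $(\cW)$ and the Lebesgue measure on $[0,1]$ in case $(\cF)$. Then
\begin{equation}\label{eq:Q}
Q_x(\psi,\psi)=\int P_{(1-s)\tau}|dP_{s\tau}\psi|^2(x)\,\lambda(ds),\qquad c=2\int(1-s)\,\lambda(ds).
\end{equation}
The form $Q_x$ is a Hilbert inner product on $H$, and we regard it also as an isomorphism $H\to H^*$. Define
\begin{equation}\label{eq:G}
\cG_\tau(g)(v,v)=\sup_{\psi\in H}\{2\ell_x(v;\psi)-Q_x(\psi,\psi)\}.
\end{equation}
The maximizer is $\ph^*_{x,v}=Q_x^{-1}\ell_x(v;\cdot)$, and $\cG_\tau(g)(v,v')=\ell_x(v';\ph^*_{x,v})$.

In case $(\cF)$ we have $\ph^*=2\tau\,\partial_v\log p_\tau$, so $\cG_\tau=\cF_\tau$. In case $(\cW)$ the maximizer solves $-\dv(p_\tau\nabla\ph^*)=\partial_vp_\tau$ and $\cG_\tau(g)(v,v)=P_\tau|d\ph^*|^2(x)$. This is the definition of $\cW_\tau$ in \cite{GM}. It is shown there that the associated distance is the length distance induced by the $L^2$-Wasserstein distance between the measures $p_\tau(x,\cdot)\vol_g$. This gives the description \eqref{eq:coupling}, which also follows from the next lemma by the duality of \cite{Ku2}. Our proofs use only \eqref{eq:G}.

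\begin{lem}\label{lem:basic}
$\cG_\tau(g)$ is a smooth Riemannian metric. It is the smallest metric $g'$ such that $|dP_\tau\psi|^2_{g'}(x)\le Q_x(\psi,\psi)$ for all $x$ and $\psi$. The map $\cG_\tau$ commutes with diffeomorphisms, and $\cG_\tau(g)=\tau\,\cG_1(g/\tau)$.
\end{lem}

\begin{proof}
Since $p_\tau$ is smooth and positive, $\ell_x$ and $Q_x^{-1}$ are smooth in $x$. If $\cG_\tau(g)(v,v)=0$, then $v$ annihilates all eigenfunctions of $\Delta_g$. Their span is dense in $C^1$, so $v=0$. The inequality $g'\ge\cG_\tau(g)$ means that $2\ell_x(v;\psi)-g'(v,v)\le Q_x(\psi,\psi)$ for all $v$ and $\psi$. Maximizing over $v$ gives the second assertion. The rest is immediate from the definition.
\end{proof}

We fix conventions for the estimates. For $a\ge0$, $\|\cdot\|_a$ is the $C^a$ norm, which is a H\"older norm if $a$ is not an integer. For a symmetric tensor $h$ we put $|h|_g=\sup|h(v,v)|$, the supremum being over all $g$-unit vectors on $M$. In Sections 2 and 3, $g$ ranges over a \emph{bounded} set $\sM$ of metrics. This means that $\sM$ is bounded in every $C^a$ and uniformly positive definite.

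Constants $C$ may depend on $\sM$, on the H\"older exponents and on an accuracy parameter $N$, and $\tau$ is small in terms of the same data. In contrast, \emph{exponents $K$ depend only on $m$ and the H\"older exponents}. Both may increase from line to line. Note that constant factors can be absorbed in $\tau^{-K}$.

The Bakry--\'Emery estimate $|dP_t\psi|^2\le e^{Ct}P_t|d\psi|^2$ gives, in both cases,
\begin{equation}\label{eq:Poincare}
P_\tau\psi^2(x)-(P_\tau\psi)^2(x)\le C\tau\,Q_x(\psi,\psi).
\end{equation}

The weight $p_\tau(x,\cdot)$ in $Q_x$ is exponentially small on most of $M$. We therefore need perturbation bounds relative to it.

\begin{lem}\label{lem:kernel}
Let $a>1$ be a non-integer. The kernel $p^{g+h}_\tau(x,y)$ extends holomorphically to complex symmetric tensors $h$ with $\|h\|_a<\tau$, and
\[
\|p^{g+h}_\tau(\cdot,y)\|_{C^{a+1}(B_\tau(x))}\le\tau^{-K}p^g_\tau(x,y)\qquad(x,y\in M).
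\]
\end{lem}

\begin{proof}
Define $\mathsf a=(g+h)^{-1}$ and $\omega=\vol_{g+h}/\vol_g$ by the usual algebraic formulas. Then
\[
\Delta_{g+h}u=\dv_g(\mathsf a\,du)+\mathsf a(d\log\omega,du),\qquad|\mathsf a-g^{-1}|+|d\log\omega|\le C\tau .
\]
The associated forms are sectorial, have domain $W^{1,2}$ and are holomorphic in $h$. So the semigroup on $L^2$ is holomorphic in $h$ \cite[Chapters VII and IX]{Kato}. Its kernel relative to $\omega\vol_g$ is symmetric, because $\Delta_{g+h}$ is symmetric for the bilinear pairing $\int uu'\omega\,d\vol_g$.

We use Davies' exponential weights \cite{Dav}. Put $d=d_g(x,y)$, $\Lambda=d/2\tau\le C/\tau$ and $\zeta=\Lambda d_g(y,\cdot)$. For $u=P^{g+h}_tf$, integration by parts gives
\begin{align*}
\frac d{dt}\int e^{2\zeta}|u|^2
&\le\int e^{2\zeta}\big\{-2(1-C\tau)|du|^2+4(1+C\tau)(\Lambda+C\tau)|du||u|\big\}\\
&\le2(1+C\tau)(\Lambda+C\tau)^2\int e^{2\zeta}|u|^2 .
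\end{align*}
If $|t-\tau|\le2\tau^2$, then $(1+C\tau)(\Lambda+C\tau)^2t\le\Lambda^2\tau+C$. Also $\zeta\le C$ on $B_{2\tau}(y)$ and $\zeta\ge\Lambda d-C$ on $B_{2\tau}(x)$. Hence, for such $t$ and for $f$ supported in $B_{2\tau}(y)$,
\[
\|P_t^{g+h}f\|_{L^2(B_{2\tau}(x))}\le Ce^{-d^2/4\tau}\|f\|_{L^2}.
\]
Apply the interior Schauder estimate for parabolic systems \cite[Chapter 9]{Fri} on cylinders of radius $\tau$ and height $\tau^2$. For $|t-\tau|\le\tau^2$ it bounds the $C^{a+1}(B_\tau(x))$ norm of $P^{g+h}_tf$ by $\tau^{-K}e^{-d^2/4\tau}\|f\|_{L^2}$.

Now let $\mu$ be one of the derivatives or difference quotients which make up this norm. By duality, $y'\mapsto\mu(p_t^{g+h}(\cdot,y'))$ has norm at most $\tau^{-K}e^{-d^2/4\tau}$ in $L^2(B_{2\tau}(y))$. By symmetry it solves the heat equation in $(t,y')$. A second interior estimate therefore gives a pointwise bound of the same form at $(\tau,y)$. These estimates also upgrade holomorphy in $L^2$ to pointwise holomorphy. Finally $p^g_\tau(x,y)\ge C^{-1}e^{-d^2/4\tau}$, by comparison with the heat kernel of hyperbolic space \cite{CY,Dav}.
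\end{proof}

On a small ball we identify tangent vectors by means of normal coordinates.

\begin{lem}\label{lem:analytic}
Let $a>1$ be a non-integer. There is $K$ with the following properties.
\begin{enumerate}
\item[(i)] Let $x_0\in M$, let $U=B_{\tau^K}(x_0)$, and give $H$ the norm defined by $Q^g_{x_0}$. For $\|h\|_a<\tau^K$ and $x\in U$ we have $\|Q^{g+h}_x-Q^g_{x_0}\|\le1/2$. As functions of $x\in U$, the operators $Q^{g+h}$, $(Q^{g+h})^{-1}$ and $\ell^{g+h}$ are holomorphic in $h$ and bounded by $\tau^{-K}$ in $C^a$.
\item[(ii)] The map $\cG_\tau$ has a derivative $D$ at $g$, and for $\|h\|_a\le\tau^K$,
\begin{equation}\label{eq:quadratic}
\|\cG_\tau(g+h)-\cG_\tau(g)-Dh\|_a\le\tau^{-K}\|h\|_a^2 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{lem:kernel} and the Schwarz lemma give
\[
\left|\frac{p_\tau^{g+h}(x,y)}{p^g_\tau(x_0,y)}-1\right|\le\tau^{-K}\big(\|h\|_a+d_g(x,x_0)\big)
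\]
when $\|h\|_a$ and $d_g(x,x_0)$ are less than $\tau$. In case $(\cW)$ the assertions on $Q$ follow from this and Lemma \ref{lem:kernel}. In case $(\cF)$ the same argument applies after writing
\[
Q_x(\psi,\psi)=\frac1{4\tau}\iint(\psi(y)-\psi(y'))^2\,p_\tau(x,y)\,p_\tau(x,y')\,d\vol(y)\,d\vol(y').
\]
The inverse is given by the Neumann series. Since $\ell^{g+h}$ vanishes on constants, we may subtract $P^g_\tau\psi(x_0)$ from $\psi$. The bound on $\ell^{g+h}$ then follows from Lemma \ref{lem:kernel} and \eqref{eq:Poincare}. This proves (i).

By (i), $\cG_\tau(g+h)=\ell\,Q^{-1}\ell$ is holomorphic in $h$ and bounded by a power of $1/\tau$ in $C^a(U)$. Passing from the balls $U$ to $M$ costs another such power. Cauchy's estimate gives (ii), after increasing $K$.
\end{proof}

\section{Analysis of one step}

This section proves two propositions. The first says that the iteration is consistent with the Ricci flow. Its leading term in case $(\cW)$ is the tangency result of \cite{GM}.

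\begin{prop}\label{prop:expansion}
There are symmetric tensors $A_i(g)$, given by universal polynomials in the curvature and its covariant derivatives, such that $A_1(g)=-c\Ric_g$ and, for all $N$ and $a$,
\[
\Big\|\cG_\tau(g)-g-\sum_{i=1}^N\tau^iA_i(g)\Big\|_a\le C\tau^{N+1}.
\]
\end{prop}

The second is the source of stability.

\begin{prop}\label{prop:linear}
Let $a>1$ be a non-integer and let $N\in\mathbb N$. There are linear maps $S$ and $Z$, which send a smooth symmetric tensor $h$ to a smooth symmetric tensor and to a smooth vector field respectively, such that
\begin{enumerate}
\item[(i)] $\|Dh-Sh-\sL_{Zh}\cG_\tau(g)\|_a\le\tau^N\|h\|_a$;
\item[(ii)] $\|Zh\|_{a+1}\le\tau^{-K}\|h\|_a$;
\item[(iii)] $|Sh|_g\le(1+C\tau)|h|_g$;
\item[(iv)] $\|Sh\|_{b'}\le\tau^{-K}\|h\|_b$ if $0\le b<b'<b+1$ and $b'$ is not an integer.
\end{enumerate}
\end{prop}

\subsection{Expansion in the time step}

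We first replace the maximizer $\ph^*$ by a function which is smooth uniformly in $\tau$.

\begin{lem}\label{lem:test}
Let $a>1$ be a non-integer and let $N\in\mathbb N$. There are functions $\ph_{x,v}\in C^\infty(M)$, linear in $v$, with the following properties for $|v|\le1$.
\begin{enumerate}
\item[(i)] $\ph_{x,v}(y)$ is a polynomial in $\tau$. Its coefficients are bounded in $C^\infty$ as functions of $(x,v,y)$, and their jets at $y=x$ are universal polynomials in $v$, the curvature and its derivatives.
\item[(ii)] $|\nabla\ph_{x,v}(x)-v|\le C\tau$ and $|\nabla^2\ph_{x,v}|\le C(d_g(x,\cdot)+\tau)$.
\item[(iii)] On every ball $U=B_{\tau^K}(x_0)$, the map $x\mapsto\ph_{x,v}-\ph^*_{x,v}\in H$ has $C^a$ norm at most $\tau^N$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $p=p_\tau(x,\cdot)$. For a smooth function $\ph$ we have
\[
Q_x(\ph^*-\ph,\psi)=\int\psi\,r\,d\vol_g,\qquad
r=\begin{cases}\partial_vp+\dv(p\nabla\ph)&(\cW),\\ \partial_vp-\frac1{2\tau}(\ph-P_\tau\ph(x))\,p&(\cF).\end{cases}
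\]
In both cases $\int r\,d\vol_g=0$. We choose $\ph$ so that $r$ is small.

Put $\xi=\exp_x^{-1}y$. Give $\xi$ degree $1$ and $\tau$ degree $2$, and let $O_n$ denote terms of degree at least $n$. We use the heat kernel parametrix \cite[Theorem 2.30]{BGV}. Up to an error which is $O(\tau^n)$ in $C^1(M\times M)$ for any prescribed $n$, the kernel is a cutoff of
\[
(4\pi\tau)^{-m/2}e^{-|\xi|^2/4\tau}\,\vartheta(\tau,x,y).
\]
Here $\vartheta$ is a polynomial in $\tau$ with smooth coefficients, $\vartheta=1+O_2$ and $\partial_v\vartheta=O_1$. Put
\[
B=\ip{v,\xi}+2\tau\,\partial_v\log\vartheta=\ip{v,\xi}+O_3 .
\]
When $p$ is replaced by the parametrix, $2\tau r/p$ becomes $B-\ph+\mathrm{const}$ in case $(\cF)$. In case $(\cW)$ it becomes, by the Gauss lemma,
\[
B-\xi\cdot\partial_\xi\ph+2\tau\big(\Delta_g\ph+\ip{\nabla\log\vartheta,\nabla\ph}\big)=B-\mathcal N\ph+\mathcal R\ph .
\]
Here $\mathcal N=\xi\cdot\partial_\xi-2\tau\Delta_\xi$ preserves the degree, and $\mathcal R$ raises it by at least $2$. On polynomials of a given degree, $\mathcal N$ is triangular, with diagonal entry $|\mu|$ at the monomial $\tau^j\xi^\mu$. So it is invertible modulo pure powers of $\tau$.

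In either case we can therefore solve degree by degree. For any $n$ we obtain a polynomial $\ph=\ip{v,\xi}+O_3$ in $(\tau,\xi)$ such that the above expression equals $\kappa+O_n$, where $\kappa$ is bounded and independent of $y$. Multiply $\ph$ by a fixed cutoff function of $|\xi|$, supported within the injectivity radius. Then (i) and (ii) hold.

Because of the Gaussian factor, $2\tau r-\kappa p=O(\tau^{(n-m)/2})$ uniformly on $M$. Integration shows that $\kappa$ obeys the same bound. Thus $\int|r|\le C\tau^{(n-m)/2-1}$. By Lemma \ref{lem:kernel} and the symmetry of the kernel, $|r|\le\tau^{-K}p$. Hence \eqref{eq:Poincare} yields
\[
Q_x(\ph^*-\ph,\ph^*-\ph)\le C\int\frac{r^2}p\,d\vol_g\le\tau^{n/2-K}.
\]
Now apply Lemma \ref{lem:analytic} with a non-integer exponent $a'>2a$. On $U$ the forms $Q_x$ are uniformly equivalent, and both $\ph^*$ and $\ph$ have norm at most $\tau^{-K}$ in $C^{a'}(U;H)$. Interpolation between $C^0$ and $C^{a'}$ bounds the norm in (iii) by $\tau^{n/8-K}$. It remains to take $n$ large.
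\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
We may assume that $a>1$ is not an integer. By Lemmas \ref{lem:analytic} and \ref{lem:test}, the tensor
\begin{equation}\label{eq:close}
\cG_\tau(g)(v,v')-v'(P_\tau\ph_{x,v})=\ell_x(v';\ph^*_{x,v}-\ph_{x,v})
\end{equation}
can be made smaller in $C^a$ than any prescribed power of $\tau$. By Lemma \ref{lem:test}(i), the expansion $P_\tau\ph\sim\sum_j\tau^j\Delta^j\ph/j!$ holds in $C^\infty$, jointly in $(x,v,y)$. This gives an expansion of the asserted form.

To find $A_1$, put $u_t=P_t\ph_{x,v}$. For $t\le\tau$, Lemma \ref{lem:test} gives $\nabla u_t(x)=v+O(\tau)$ and $\nabla^2u_t(x)=O(\tau)$. By Bochner's formula, at the point $x$,
\begin{align*}
P_{\tau-t}|du_t|^2-|du_\tau|^2&=2\int_t^\tau P_{\tau-r}\big(|\nabla^2u_r|^2+\Ric(\nabla u_r,\nabla u_r)\big)\,dr\\
&=2(\tau-t)\Ric(v,v)+O(\tau^2).
\end{align*}
So \eqref{eq:Q} gives
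\begin{equation}\label{eq:Qphi}
Q_x(\ph,\ph)=|du_\tau|^2(x)+c\tau\Ric(v,v)+O(\tau^2).
\end{equation}
Inserting $\ph$ in \eqref{eq:G}, we obtain
\[
\cG_\tau(g)(v,v)=|v|^2-|v-\nabla u_\tau(x)|^2-c\tau\Ric(v,v)+O(\tau^2).
\]
The second term on the right is $O(\tau^2)$, so $A_1=-c\Ric$.
\end{proof}

\subsection{Structure of the linearization}

A dot denotes the derivative with respect to the metric in the direction $h$. Since $\ph^*$ is the maximizer in \eqref{eq:G},
\[
Dh(v,v)=2\dot\ell_x(v;\ph^*)-\dot Q_x(\ph^*,\ph^*).
\]
Let $D^\circ h$ be the same expression with $\ph=\ph_{x,v}$ in place of $\ph^*$. By Cauchy's estimate in Lemma \ref{lem:analytic}(i), the $C^a(U)$ norms of $\dot\ell$ and $\dot Q$ are at most $\tau^{-K}\|h\|_a$. So, by taking the accuracy in Lemma \ref{lem:test} large, we can make the norm of $D-D^\circ$ on $C^a$ smaller than any prescribed power of $\tau$. It suffices to study $D^\circ$.

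\emph{For the rest of this section we replace $g$ and $h$ by $g/\tau$ and $h/\tau$.} By Lemma \ref{lem:basic} the time step becomes $1$, and $\ph_{x,v}$ is replaced by $\ph_{x,v}/\tau$. We write $\cG=\cG_1(g)$. H\"older norms are now the uniformly local ones of the new metric. This changes them by factors at most $\tau^{-K}$, and it does not change $|h|_g$.

Fix $x$ and a unit vector $v\in T_xM$. Put
\[
u_s=P_s\ph,\qquad f_s=|du_s|^2,\qquad\rho=1+d_g(x,\cdot).
\]
For $r,s\in[0,1]$ and $i\ge0$ we have
\begin{equation}\label{eq:small}
\begin{gathered}
|\nabla^{i+1}u_s|\le C,\qquad|\nabla^{i+2}u_s|+|\nabla^{i+1}P_rf_s|\le C\tau\rho,\\
|\nabla^i\Rm|+|\nabla^i(\cG-g)|\le C\tau,\qquad|\nabla u_s(x)-v|\le C\tau,\qquad Q_x(\ph,\ph)\le1+C\tau .
\end{gathered}
\end{equation}
Indeed, before rescaling, $u_s$ and $P_rf_s$ differ from $\ph$ and $|d\ph|^2$ by $O(\tau)$ in $C^\infty$. So \eqref{eq:small} follows from Lemma \ref{lem:test}, Proposition \ref{prop:expansion} and \eqref{eq:Qphi}.

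Let $\vec P_t$ be the semigroup of $\Delta+\Ric$ on vector fields, where $\Delta$ is the connection Laplacian. Besides $\|\cdot\|_j$ we use the weighted norms $[f]_j=\sup_y\rho(y)^{-1}\|f\|_{C^j(B_1(y))}$. The rescaled metrics have uniformly bounded geometry. So, for $T_t=P_t$ or $\vec P_t$ and $0<t\le1$, we have the standard estimates
\begin{equation}\label{eq:smoothing}
\begin{aligned}
{}[T_tf]_{j'}&\le Ct^{-(j'-j)/2}[f]_j&&(0\le j\le j'),\\
[T_t\dv Y]_{j'}&\le Ct^{-(j'+1-j)/2}[Y]_j&&(0\le j\le j'+1),
\end{aligned}
\end{equation}
and the same estimates without the weight. They follow from the Gaussian bounds for derivatives of heat kernels and interpolation; see \cite{Fri,Lun}.

The next lemma separates the displacement of the particle from the rest of the variation of the semigroup. Put
\[
\beta(h)=\dv\big(h-\tfrac12(\tr h)g\big),\qquad W_s=-\int_0^s\vec P_t\,\beta(h)\,dt,\qquad V_s=\int_0^s\vec P_{s-r}W_r\,dr .
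\]

\begin{lem}\label{lem:Duhamel}
For smooth $f$ and $s\in[0,1]$ we have $\dot P_sf=W_s(P_sf)+w_s[f]$, where
\[
w_s[f]=\int_0^sP_{s-r}\ip{2\nabla W_r-h,\nabla^2P_rf}\,dr .
\]
If $b,b'$ are as in Proposition \ref{prop:linear}(iv) and $l\ge b+2$ is an integer, then
\[
\|W_s\|_{b'}+\|V_s\|_{b'+2}\le C\|h\|_b,\qquad[w_s[f]]_{b'+1}\le C\|h\|_b\sup_{r\le1}[\nabla^2P_rf]_l .
\]
The last estimate also holds without the weight.
\end{lem}

\begin{proof}
Write $\Box=\partial_s-\Delta$ and $u=P_sf$. The variation of the Laplacian gives
\[
\Box\dot u=-\ip{h,\nabla^2u}-\ip{\beta(h),\nabla u}.
\]
Since $\Box W=\Ric(W)-\beta(h)$ and $\Box\nabla u=-\Ric(\nabla u)$, we also have
\[
\Box\ip{W,\nabla u}=-\ip{\beta(h),\nabla u}-2\ip{\nabla W,\nabla^2u}.
\]
Subtracting and using Duhamel's formula proves the identity.

Choose a non-integer $b''\in(b',b+1)$. By \eqref{eq:smoothing}, $\|W_s\|_{b''}\le C\|h\|_b$, because $(b''+1-b)/2<1$. Likewise $\|V_s\|_{b'+2}\le C\sup_r\|W_r\|_{b''}$, because $(b'+2-b'')/2<1$. Finally write the source term of $w$ as $F+\dv Y$, with
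\[
F=-\ip{h,\nabla^2u}-2\ip{W,\dv\nabla^2u},\qquad Y=2\nabla^2u(W,\cdot).
\]
Then $[F]_b+[Y]_{b''}\le C\|h\|_b[\nabla^2u]_l$. Apply \eqref{eq:smoothing} once more. The exponents $(b'+1-b)/2$ and $(b'+2-b'')/2$ are less than $1$, so the time integrals converge.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
All expressions below are evaluated at $x$. Differentiating \eqref{eq:Q} gives
\[
D^\circ h(v,v)=2v(\dot u_1)-\int\Big\{\dot P_{1-s}f_s+P_{1-s}\big(2\ip{\nabla\dot u_s,\nabla u_s}-h(\nabla u_s,\nabla u_s)\big)\Big\}\lambda(ds).
\]
Insert Lemma \ref{lem:Duhamel} and use the identity
\[
2\ip{\nabla(W_su_s),\nabla u_s}=(\sL_{W_s}g)(\nabla u_s,\nabla u_s)+W_sf_s .
\]
We obtain
\begin{equation}\label{eq:split}
D^\circ h(v,v)=I_0+2du_1(\nabla_vW_1)-I_1+E_1,
\end{equation}
where
\begin{align*}
I_0&=\int P_{1-s}\big(h(\nabla u_s,\nabla u_s)\big)\lambda(ds),\qquad
I_1=\int P_{1-s}\big((\sL_{W_s}g)(\nabla u_s,\nabla u_s)\big)\lambda(ds),\\
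E_1&=2\nabla^2u_1(v,W_1)+2v(w_1[\ph])\\
&\quad-\int\Big\{W_{1-s}(P_{1-s}f_s)+w_{1-s}[f_s]+P_{1-s}\big(W_sf_s+2\ip{\nabla w_s[\ph],\nabla u_s}\big)\Big\}\lambda(ds).
\end{align*}

We show that the two middle terms of \eqref{eq:split} are essentially Lie derivatives. First,
\begin{equation}\label{eq:Lie}
2du_1(\nabla_vW_1)=(\sL_{W_1}\cG)(v,v)+E_2+2\big(du_1-\cG(v,\cdot)\big)(\nabla_vW_1),
\end{equation}
where $E_2=-(\nabla_{W_1}\cG)(v,v)$.

In case $(\cW)$ we have $I_1=0$, since $W_0=0$. We then put $E_3=0$ and $Zh=W_1$. In case $(\cF)$ we use $\Box V=\Ric(V)+W$. Commuting derivatives gives
\[
\Box\big\{(\sL_Vg)(\nabla u,\nabla u)\big\}=(\sL_Wg)(\nabla u,\nabla u)+\Theta,
\]
where, with $*$ denoting contractions,
\[
\Theta=(\Rm*\nabla V+\nabla\Rm*V)*\nabla u*\nabla u+\nabla^2V*\nabla^2u*\nabla u+\nabla V*\nabla^2u*\nabla^2u .
\]
Since $V_0=0$, Duhamel's formula yields $-I_1=-(\sL_{V_1}\cG)(v,v)+E_3$, with
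\[
E_3=(\sL_{V_1}\cG)(v,v)-(\sL_{V_1}g)(\nabla u_1,\nabla u_1)+\int_0^1P_{1-s}\Theta_s\,ds .
\]
In this case we put $Zh=W_1-V_1$. In both cases we define
\[
Sh(v,v)=I_0+E_1+E_2+E_3 .
\]
This is a quadratic form in $v$, because $\ph$ is linear in $v$.

\emph{Proof of (ii) and (i).} We have $(\Delta+\Ric)W_1=\beta(h)-\vec P_1\beta(h)$. So the elliptic Schauder estimate gives $\|W_1\|_{a+1}\le C\|h\|_a$. The same bound for $V_1$ is contained in Lemma \ref{lem:Duhamel}. This proves (ii). By construction, $D^\circ h-Sh-\sL_{Zh}\cG$ is the last term of \eqref{eq:Lie}. Its first factor is, up to sign, the tensor \eqref{eq:close}, which we can make smaller in $C^a$ than any power of $\tau$. Together with the estimate of $D-D^\circ$, this proves (i).

\emph{Proof of (iii).} By \eqref{eq:Q} and \eqref{eq:small},
\[
|I_0|\le|h|_g\,Q_x(\ph,\ph)\le(1+C\tau)|h|_g .
\]
Apply Lemma \ref{lem:Duhamel} with $b=0$ and $b'=1/2$, and use \eqref{eq:small}. This gives
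\[
\|W_s\|_0+\|V_s\|_2\le C|h|_g,\qquad[w_s[\ph]]_1+[w_r[f_s]]_0+[\Theta_s]_0\le C\tau|h|_g .
\]
Every remaining term of $E_1$, $E_2$, $E_3$ is a product of $W$, $V$ or $\nabla V$ with a factor which \eqref{eq:small} bounds by $C\tau\rho$. The semigroup is bounded in the weighted norm, and $\rho(x)=1$. Hence $|E_1|+|E_2|+|E_3|\le C\tau|h|_g$.

\emph{Proof of (iv).} First keep $\ph$ fixed and let only the point of evaluation vary. By the unweighted estimates in \eqref{eq:smoothing} and Lemma \ref{lem:Duhamel}, each term of $Sh$ has $C^{b'}$ norm at most $C\|h\|_b(1+\|\ph\|_{l+4})^2$. For $I_0$ we use here that $\int(1-s)^{-(b'-b)/2}\lambda(ds)<\infty$. Each term is constant, linear or quadratic in $\ph$, and the same bound holds for its polarization. By Lemma \ref{lem:test}(i), the map $x\mapsto\ph_{x,v}\in C^{l+4}(M)$ and its derivatives up to order $l$ are bounded by $\tau^{-K}$. Restriction to the diagonal therefore gives (iv).
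\end{proof}

\section{Convergence to the Ricci flow}

We return to the original scale. Recall that $c=2$ for $\cG_\tau=\cW_\tau$ and $c=1$ for $\cG_\tau=\cF_\tau$.

\begin{thm}\label{th:main}
Let $g(t)$, $t\in[0,T]$, be a smooth solution of $\partial_tg=-c\Ric_{g(t)}$ on a closed manifold. Put $g_0=g(0)$ and $g_{k+1}=\cG_\tau(g_k)$. There are smooth families of symmetric tensors $\gamma_i(t)$, $i\ge1$, independent of $\tau$, with the following property. For all $n\ge0$ and $a\ge0$ there is $C$ such that, for all small $\tau$,
\[
\max_{k\tau\le T}\Big\|g_k-g(k\tau)-\sum_{i=1}^n\tau^i\gamma_i(k\tau)\Big\|_a\le C\tau^{n+1}.
\]
\end{thm}

\begin{remark}
(i) The iteration involves no curvature and no choice of gauge. The Laplacian and the volume measure are recomputed from the new metric at each step. The theorem does not cover Ollivier's version with the $L^1$ cost and a random walk on balls.

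(ii) The metrics $g_k$ are smooth for every $k$. In case $(\cW)$, gluing the couplings \eqref{eq:coupling} shows that two copies of the Markov chain with kernels $p_\tau^{g_{k-1}},\dots,p_\tau^{g_0}$ can be coupled with non-increasing mean square distance. This remains true after the Ricci flow has become singular. We make no claim about the limit as $\tau\to0$ at such times.
\end{remark}

The singular time itself can be read off from the iteration.

\begin{cor}
The maximal existence time $T_*$ of the flow starting at $g_0$ is the supremum of those $T$ for which
\[
\limsup_{\tau\to0}\ \max_{k\tau\le T}\ \sup_M|\Rm_{g_k}|_{g_k}<\infty .
\]
\end{cor}

\begin{proof}
For $T<T_*$ the upper limit is finite by Theorem \ref{th:main}. For $T\ge T_*$ the same theorem shows that it is at least $\sup_{t<T_*}\sup_M|\Rm_{g(t)}|$. This is infinite by Hamilton's extension theorem \cite{Ham}.
\end{proof}

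We first construct approximate orbits of $\cG_\tau$.

\begin{lem}\label{lem:approx}
There are smooth $\gamma_i(t)$ with $\gamma_i(0)=0$ such that, for every $N$, the metrics $\bar g_k=g(k\tau)+\sum_{i=1}^N\tau^i\gamma_i(k\tau)$ satisfy
\[
\|\cG_\tau(\bar g_k)-\bar g_{k+1}\|_a\le C\tau^{N+2}\qquad(a\ge0,\ (k+1)\tau\le T).
\]
\end{lem}

\begin{proof}
For small $\tau$ the metrics $\bar g_k$ lie in a bounded set, so Proposition \ref{prop:expansion} applies. Expand $\bar g_{k+1}-\cG_\tau(\bar g_k)$ in powers of $\tau$ at fixed $t=k\tau$. The coefficient of $\tau$ vanishes by the flow equation. The coefficient of $\tau^{i+1}$ vanishes if
\begin{equation}\label{eq:linflow}
\partial_t\gamma_i+c\Ric'_{g(t)}(\gamma_i)=F_i,
\end{equation}
where $F_i$ is smooth and is determined by $g,\gamma_1,\dots,\gamma_{i-1}$. Here $\Ric'$ is the linearized Ricci operator. It satisfies
\[
2\Ric'_g(\eta)=-\Delta_L\eta+\sL_{\beta(\eta)}g,\qquad\Ric'_g(\sL_Yg)=\sL_Y\Ric_g,
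\]
where $\Delta_L$ is the Lichnerowicz Laplacian. Solve the linear parabolic equation $\partial_t\eta=\frac c2\Delta_L\eta+F_i$ with $\eta(0)=0$, and put $Y(t)=-\frac c2\int_0^t\beta(\eta)\,ds$. Then $\gamma_i=\eta+\sL_Yg(t)$ solves \eqref{eq:linflow}.
\end{proof}

Fix a non-integer $a>1$ and an integer $N$. Let $D_k$, $S_k$, $Z_k$ be the operators of Proposition \ref{prop:linear} at the metric $\bar g_k$.

\begin{lem}\label{lem:product}
For $0\le j\le k$ with $k\tau\le T$, we have $\|S_{k-1}\cdots S_jh\|_a\le\tau^{-K}\|h\|_a$.
\end{lem}

\begin{proof}
Consecutive metrics $\bar g_i$ differ by $O(\tau)$. So Proposition \ref{prop:linear}(iii) bounds every such product on $C^0$ by a constant. Choose non-integers $0<b_1<\dots<b_q=a$ with $b_1<1$ and all gaps less than $1$. If there are at least $q$ factors, apply Proposition \ref{prop:linear}(iv) to the last $q$ of them, passing from $C^0$ through $C^{b_1},\dots,C^{b_q}$. If there are fewer than $q$ factors, use $\|S_ih\|_a\le\tau^{-K}\|h\|_a$, which also follows from (iv), for each one.
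\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
It suffices to treat non-integer $a>1$. We choose $N$ at the end. Put
\[
h_k=g_k-\bar g_k,\qquad r_k=\cG_\tau(\bar g_k)-\bar g_{k+1}.
\]
Define vector fields $Y_k$ and tensors $\eta_k$ recursively by
\[
Y_0=0,\qquad\eta_k=h_k-\sL_{Y_k}\bar g_k,\qquad Y_{k+1}=Y_k+Z_k\eta_k .
\]
All of these are smooth, and $\eta_0=0$. Since $\cG_\tau$ commutes with diffeomorphisms,
\[
D_k(\sL_{Y_k}\bar g_k)=\sL_{Y_k}\cG_\tau(\bar g_k).
\]
It follows that $\eta_{k+1}=S_k\eta_k+e_k$, where
\begin{align*}
e_k={}&\big\{\cG_\tau(\bar g_k+h_k)-\cG_\tau(\bar g_k)-D_kh_k\big\}\\
&+\big\{D_k\eta_k-S_k\eta_k-\sL_{Z_k\eta_k}\cG_\tau(\bar g_k)\big\}+r_k+\sL_{Y_{k+1}}r_k .
\end{align*}

Let $\delta_k=\max_{j\le k}(\|\eta_j\|_a+\|Y_j\|_{a+1})$, so that $\|h_j\|_a\le C\delta_k$ for $j\le k$. Suppose that $\delta_k\le\tau^K$. Then \eqref{eq:quadratic}, Proposition \ref{prop:linear}(i), (ii) and Lemma \ref{lem:approx} give
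\[
\|e_j\|_a\le\tau^{-K}(\tau^N+\delta_k^2)\qquad(j\le k).
\]
Now use
\[
\eta_{k+1}=\sum_{j\le k}S_k\cdots S_{j+1}e_j,\qquad Y_{k+1}=\sum_{j\le k}Z_j\eta_j .
\]
Each sum has at most $T/\tau$ terms. By Lemma \ref{lem:product} and Proposition \ref{prop:linear}(ii), there is an exponent $K_0$, depending only on $m$ and $a$, such that
\[
\delta_k\le\tau^{K_0}\quad\Longrightarrow\quad\delta_{k+1}\le\tau^{-K_0}(\tau^N+\delta_k^2)
\]
for small $\tau$ and $(k+1)\tau\le T$.

Since $K_0$ does not depend on $N$, we may take $N\ge2K_0+n+2$. Starting from $\delta_0=0$, induction gives $\delta_k\le2\tau^{N-K_0}$ for all $k\tau\le T$. Hence $\|g_k-\bar g_k\|_a\le C\tau^{n+1}$. The terms of $\bar g_k$ of order greater than $n$ satisfy the same bound, and the theorem follows.
\end{proof}

\end{document}
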